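\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}

\begin{document}
\title[Paraboloid restriction with angular regularity]{A short proof of the paraboloid restriction estimates with angular regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miao, Zhang and Zheng proved the adjoint restriction estimate for the paraboloid in the whole conjectured range, at the cost of some angular derivatives. We give a short proof that needs no Bessel functions. It compares the extension with its far field, which is a one-dimensional extension along each ray. The proof also lowers the loss near the endpoint $q=2(n+1)/n$ from $\frac{3n-2}{2(n+1)}$ to $\frac{n}{2(n+1)}$ derivatives.
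\end{abstract}

\maketitle

\section{Introduction}

Consider the paraboloid $\{(|\xi|^2,\xi):\xi\in\R^n\}$ with the measure $d\sigma=d\xi$, and a compact piece $S$ of it. We identify a function $f$ on the paraboloid with $g(\xi)=f(|\xi|^2,\xi)$ and write
\begin{equation*}
Eg(t,x)=\int_{\R^n}e^{i(x\cdot\xi+t|\xi|^2)}g(\xi)\,d\xi,
\end{equation*}
so that $(fd\sigma)^\vee(t,x)=Eg(2\pi t,2\pi x)$. Norms of $g$ are taken over $\R^n$. If $f$ lives on $S$, then $g$ is supported in a fixed ball $B_S$ centred at the origin. For such $g$, the adjoint restriction estimate
\begin{equation}\label{res}
\|Eg\|_{L^q(\R\times\R^n)}\leq C_{p,q,n,S}\|g\|_{L^p}
\end{equation}
can hold only when
\begin{equation}\label{range}
q>\frac{2(n+1)}{n}\quad\text{and}\quad\frac{n+2}{q}\leq\frac{n}{p'}.
\end{equation}
We call $(p,q)$ \emph{critical} if $(n+2)/q=n/p'$.

\begin{conjecture}
The conditions \eqref{range} are sufficient for \eqref{res}.
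\end{conjecture}

The case $n=1$ is due to Fefferman, Stein and Zygmund \cite{Fef,Zyg}, and the case $p=2$ to Tomas, Stein and Strichartz \cite{Tomas,Stein,Str}. Tao \cite{Tao03} settled the range $q>2(n+3)/(n+1)$. For bounded $g$, Bourgain and Guth \cite{BG} reached $q>q(n)$, where
\[
q(n)=2+\frac{12}{4n+1-k},\qquad n+1\equiv k \pmod 3,\quad k\in\{-1,0,1\}.
\]
Gao, Wu and Xi \cite{GWX} obtained local estimates for critical pairs with $q\ge 2+8/(3n+1)$. Very recently OpenAI \cite{OAI} announced a proof of the local smoothing conjecture for the wave equation, which implies \eqref{res} for all $p=q>2(n+1)/n$; see \cite{Wang}. That result would remove the angular loss discussed below, but it lies much deeper and is not used here.

The problem is easier for data that are regular in the angular variable. Shao \cite{Shao} proved the conjectured estimates for radial $g$. Strichartz estimates with angular regularity were developed by Sterbenz \cite{Ster}, Fang and Wang \cite{FW}, and Cho and Lee \cite{CL}, among others. Cho, Guo and Lee \cite{CGL} treated the sphere with $(n+2)/q-n/2$ derivatives in all directions. Miao, Zhang and Zheng \cite{MZZ} then covered the full range \eqref{range} with angular derivatives alone. Their proof uses asymptotics of $J_\nu(r)$ that are uniform in $\nu$, in three regimes. It goes through a quadrilinear oscillatory integral with the Bessel phase, and through localized $L^4$ and $L^6$ estimates.

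The purpose of this note is to prove their theorem without any of these steps. Let $g$ have frequency $|\xi|\sim1$ and angular degree at most $K$. Where $|x|\le K^2$, H\"older's inequality between a local $L^2$ bound and the Strichartz estimate is already enough. Where $|x|\ge K^2$, we compare $Eg$ with its far field $u_0$. On each ray $u_0$ is an extension from the parabola, so the case $n=1$ applies to it as it stands. At points where $Eg$ is not dominated by $u_0$, it is dominated by $Eg-u_0$. This difference is small in $L^2$, and the same H\"older inequality finishes the proof.

To state the results, let $\Delta_\theta$ be the Laplace--Beltrami operator of $\Sph$, acting in the angular variable. Put $|\Omega|=(-\Delta_\theta)^{1/2}$ and
\[
\|g\|_{H^{s,p}_{\rm sph}}=\|(1-\Delta_\theta)^{s/2}g\|_{L^p},\qquad
\|g\|_{p,2}=\Big(\int_0^\infty\|g(\rho\,\cdot)\|_{L^2(\Sph)}^p\,\rho^{n-1}d\rho\Big)^{1/p}.
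\]
Throughout, $g$ is a Schwartz function or a compactly supported $L^2$ function. The following is \cite[Theorem 1.1]{MZZ}, where $q_0$ and $q_1$ are taken just above $2(n+1)/n$ and $q(n)$.

\begin{theorem}\label{thm}
Let $n\ge2$ and $\frac{2(n+1)}n<q_0<q(n)<q_1<\frac{2(n+2)}n$, and put $\sigma_0=(n-2)\big(\frac12-\frac1{q_0}\big)+\frac2{q_0}$.

$\bullet$ If $(p_0,q_0)$ is critical, then
\begin{equation}\label{first}
\|Eg\|_{L^{q_0}(\R\times\R^n)}\leq C\|g\|_{H^{\sigma_0,p_0}_{\rm sph}}.
\end{equation}

$\bullet$ If $(p,q)$ satisfies \eqref{range}, $q\geq q_0$, and $g$ is supported in $B_S$, then
\begin{equation}\label{second}
\|Eg\|_{L^q(\R\times\R^n)}\leq C_{p,q,n,S}\|(1+|\Omega|)^sg\|_{L^p},\qquad s=\sigma_0\alpha.
\end{equation}
Here $\alpha\in[0,1]$ is given by $1/q=\alpha/q_0+(1-\alpha)/q_1$ if $q\le q_1$, and $\alpha=0$ if $q>q_1$.
\end{theorem}

We deduce it from a stronger estimate.

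\begin{theorem}\label{strong}
Let $n\ge2$, and let $(p,q)$ be critical with $\frac{2(n+1)}n<q<\frac{2(n+2)}n$. Then
\begin{equation}\label{mixed}
\|Eg\|_{L^q(\R\times\R^n)}\leq C\|(1+|\Omega|)^sg\|_{p,2}
\qquad\text{for all } s>\beta(q):=\frac{n+2}q-\frac n2.
\end{equation}
\end{theorem}

\begin{remark}
The only restriction theorems used for Theorem \ref{strong} and \eqref{first} are the Strichartz estimate and the case $n=1$. As in \cite{MZZ}, the estimate \eqref{second} comes from interpolation with \eqref{res} at $q=q_1$, which is the case $\alpha=0$ of the statement and is taken from the literature. The reference given for it in \cite{MZZ} is \cite{BG}, which does not by itself cover critical pairs. Section \ref{sec:end} supplies the references that do.
\end{remark}

\begin{remark}
The reduction to one dimension through the far field goes back to Shao \cite{Shao} for radial data. Its use in the region $\nu^2\ll r$ appears in Zhang \cite{Zhang}; it is considered in \cite{MZZ} and set aside because of the loss expected for $\nu\lesssim r\lesssim\nu^2$. The summation over dyadic scales in Section \ref{sec:proof} follows \cite{MZZ}. In Lemma \ref{far}, \eqref{trace} is the trace inequality of Agmon and H\"ormander \cite{AH}, and \eqref{error} is a form of a known $O(\nu^2r^{-3/2})$ error bound for $J_\nu(r)$; see \cite{Kra}, and \cite{EPR} for its use in far-field expansions. Our contribution is the way these facts are combined in Section \ref{sec:local}.
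\end{remark}

Section \ref{sec:pre} contains the notation and two lemmas. In Section \ref{sec:proof} we reduce both theorems to a localized estimate, which is proved in Section \ref{sec:local}. Section \ref{sec:end} deals with the quoted estimate at $q_1$.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
Implicit constants depend only on $n$ and the exponents. The letters $R,M,K$ stand for powers of $2$, with $K\geq1$. We set
\[
A_R=\{x\in\R^n:R/2\le|x|<R\},\qquad \Lambda=1+|\Omega|,\qquad q_*=\frac{2(n+2)}n.
\]
For $(p,q)$ as in Theorem \ref{strong} and $\beta=\beta(q)$, one has
\begin{equation}\label{exponents}
2<p<q<4,\qquad 0<\beta<\frac12,\qquad \frac1q=\frac\beta2+\frac{1-\beta}{q_*}.
\end{equation}

\subsection{Spherical harmonics and the far field}
Let $\mathcal H_K$ be the span of the spherical harmonics of degree at most $K$, a space of dimension $O(K^{n-1})$. For $a\in\mathcal H_K$ and $q\ge2$,
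\begin{equation}\label{bernstein}
\|\Delta_\theta a\|_{2}\lesssim K^2\|a\|_2,\qquad
\|a\|_q\lesssim K^{(n-1)(\frac12-\frac1q)}\|a\|_2.
\end{equation}
The second bound holds for $q=\infty$ by Cauchy--Schwarz, since $\sum_j|Y_j|^2$ is constant for an orthonormal basis $\{Y_j\}$ of $\mathcal H_K$. H\"older's inequality gives the other values of $q$.

For $a\in\mathcal H_K$, $r>0$ and $\theta\in\Sph$, define
\begin{align*}
V_a(r,\theta)&=r^{\frac{n-1}2}\int_{\Sph}e^{ir\theta\cdot\omega}a(\omega)\,d\omega,\\
V_a^0(r,\theta)&=c_ne^{ir}a(\theta)+\overline{c_n}\,e^{-ir}a(-\theta),
\qquad c_n=(2\pi)^{\frac{n-1}2}e^{-i\pi\frac{n-1}4}.
\end{align*}
By stationary phase \cite[Chapter VIII]{Stein},
\begin{equation}\label{limit}
V_a(r,\theta)-V_a^0(r,\theta)\to0\quad\text{as }r\to\infty
\end{equation}
for each fixed $a$ and $\theta$. No rate of convergence is needed in \eqref{limit}, because the Helmholtz equation provides one.

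\begin{lemma}\label{far}
For $a\in\mathcal H_K$ and all $R,r>0$,
\begin{gather}
\int_0^R\|V_a(y,\cdot)\|_{L^2(\Sph)}^2\,dy\lesssim R\|a\|_2^2,\label{trace}\\
\|V_a(r,\cdot)-V_a^0(r,\cdot)\|_{L^2(\Sph)}\lesssim K^2r^{-1}\|a\|_2.\label{error}
\end{gather}
\end{lemma}

\begin{proof}
Let $v(x)=\int e^{ix\cdot\omega}a(\omega)\,d\omega$. The left side of \eqref{trace} is $\int_{|x|\le R}|v|^2dx$. Cut the sphere into $2n$ pieces, on each of which $\pm\omega_j\ge n^{-1/2}$ for some $j$ and some sign. Each piece is a graph over the other $n-1$ coordinates, with bounded Jacobian. By Plancherel's theorem, its contribution to $v$ has $L^2$ norm $O(\|a\|_2)$ on every hyperplane $x_j=\text{const}$. Integrating over $|x_j|\le R$ gives \eqref{trace}.

The map $a\mapsto V_a$ commutes with rotations, and hence with $\Delta_\theta$. In polar coordinates the equation $\Delta v+v=0$ therefore reads
\[
\partial_r^2V_a+V_a=r^{-2}V_b,\qquad b=\Big(\frac{(n-1)(n-3)}4-\Delta_\theta\Big)a\in\mathcal H_K.
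\]
Fix $\theta$. By \eqref{limit}, $V_b(y,\theta)$ stays bounded as $y\to\infty$. So
\[
W(r,\theta)=\int_r^\infty\sin(y-r)\,V_b(y,\theta)\,\frac{dy}{y^2}
\]
solves $\partial_r^2W+W=r^{-2}V_b$ and tends to $0$ as $r\to\infty$. Then $V_a-V_a^0-W$ solves $F''+F=0$ and tends to $0$, so it vanishes. By Cauchy--Schwarz and \eqref{trace},
\[
\|W(r,\cdot)\|_2\le\sum_{j\ge0}(2^jr)^{-2}\int_{2^jr}^{2^{j+1}r}\|V_b(y,\cdot)\|_2\,dy\lesssim r^{-1}\|b\|_2.
\]
Since $\|b\|_2\lesssim K^2\|a\|_2$, this proves \eqref{error}.
\end{proof}

\subsection{Two classical restriction estimates}
The first is the Strichartz estimate $\|Eg\|_{L^{q_*}(\R\times\R^n)}\lesssim\|g\|_2$ of \cite{Str}. Together with H\"older's inequality and \eqref{exponents}, it gives
\begin{equation}\label{holder}
\|Eg\|_{L^q(G)}\lesssim\|Eg\|_{L^2(G)}^{\beta}\,\|g\|_2^{1-\beta}
\end{equation}
for every measurable $G\subset\R\times\R^n$, with a constant independent of $G$.

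The second is the restriction theorem for the parabola \cite{Fef,Zyg}, in local form. We include its standard proof. Put
\[
E_1h(t,r)=\int_1^2e^{i(r\rho+t\rho^2)}h(\rho)\,d\rho.
\]
Plancherel's theorem in $t$ gives, for every $r$,
\begin{equation}\label{planch}
\int_\R|E_1h(t,r)|^2\,dt=\pi\int_1^2|h(\rho)|^2\,\frac{d\rho}\rho.
\end{equation}

\begin{lemma}\label{parabola}
If $2\le p<q\le4$ and $\kappa=\frac12\big(\frac3q+\frac1p-1\big)$, then
\[
\|E_1h\|_{L^q(\R\times[-R,R])}\lesssim R^{\kappa}\|h\|_{L^p}.
\]
\end{lemma}

\begin{proof}
Note that $0<\kappa<\frac12$. Define $\bar p,\bar q$ by
\[
\frac1p=\kappa+\frac{1-2\kappa}{\bar p},\qquad\frac1q=\kappa+\frac{1-2\kappa}{\bar q}.
\]
Then $3/\bar q+1/\bar p=1$ and $2\le\bar p<\bar q$, so $4<\bar q\le 6$ and $m=(\bar q/2)'$ lies in $(1,2)$. In $(E_1h)^2$ we change variables to $(\rho_1+\rho_2,\rho_1^2+\rho_2^2)$. This map is two-to-one, with Jacobian $2|\rho_1-\rho_2|$. The Hausdorff--Young and Hardy--Littlewood--Sobolev inequalities give
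\[
\|E_1h\|_{L^{\bar q}(\R^2)}^2\lesssim\Big(\iint\frac{|h(\rho_1)h(\rho_2)|^m}{|\rho_1-\rho_2|^{m-1}}\,d\rho_1d\rho_2\Big)^{1/m}\lesssim\|h\|_{\bar p}^2.
\]
Now interpolate with $\|E_1h\|_{L^2(\R\times[-R,R])}\lesssim R^{1/2}\|h\|_2$, which follows from \eqref{planch}.
\end{proof}

\section{Proof of Theorems \ref{thm} and \ref{strong}}\label{sec:proof}

We say that $g$ has \emph{degree at most $K$} if $g(\rho\,\cdot)\in\mathcal H_K$ for almost every $\rho$. The main step is the following estimate, whose proof occupies the next section.

\begin{proposition}\label{local}
Let $(p,q)$ be as in Theorem \ref{strong}. There is $\delta>0$ such that, for all $R$ and $K$ and every $g$ of degree at most $K$ supported in $1\le|\xi|\le2$,
\begin{equation}\label{loc}
\|Eg\|_{L^q(\R\times A_R)}\lesssim K^\beta\min\Big\{\frac R{K^2},\frac{K^2}R\Big\}^{\delta}\|g\|_{p,2}.
\end{equation}
\end{proposition}

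\begin{proof}[Proof of Theorem \ref{strong}]
First let $g$ have degree at most $K$, and let $g_M$ be its restriction to $M\le|\xi|<2M$. Apply \eqref{loc} to $g_M(M\,\cdot)$ on $A_{RM}$. Rescaling produces the factor $M^{n-(n+2)/q-n/p}$, which equals $1$. Thus
\[
\|Eg\|_{L^q(\R\times A_R)}\lesssim K^\beta\sum_M\min\Big\{\frac{RM}{K^2},\frac{K^2}{RM}\Big\}^\delta\|g_M\|_{p,2}.
\]
Take the $\ell^q$ norm in $R$. Young's inequality on $\Z$ and $p<q$ give
\begin{equation}\label{degreeK}
\|Eg\|_{L^q(\R\times\R^n)}\lesssim K^\beta\Big(\sum_M\|g_M\|_{p,2}^q\Big)^{1/q}\le K^\beta\|g\|_{p,2}.
\end{equation}

For general $g$, let $P_K$ be the orthogonal projection in $L^2(\Sph)$ onto the degrees $k$ with $K\le k+1<2K$. The series $\sum_KP_Kg$ converges to $g$ in $L^1$, so $Eg=\sum_KEP_Kg$ pointwise. Orthogonality on each sphere gives $\|P_Kg\|_{p,2}\lesssim K^{-s}\|\Lambda^sg\|_{p,2}$. Now \eqref{mixed} follows from \eqref{degreeK}, because $\sum_KK^{\beta-s}<\infty$.
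\end{proof}

For \eqref{second} we also need the following known estimate; see Section \ref{sec:end}.

\begin{proposition}\label{known}
If $(p,q)$ is critical and $q>q(n)$, then $\|Eg\|_{L^q(\R\times\R^n)}\lesssim\|g\|_{L^p}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm}]
We have
\[
\sigma_0-\beta(q_0)=2(n-1)\Big(\frac12-\frac1{q_0}\Big)>0,
\]
so Theorem \ref{strong} applies with $q=q_0$ and $s=\sigma_0$. The operators $\Lambda^{\sigma_0}$ and $(1-\Delta_\theta)^{\sigma_0/2}$ define equivalent norms on $L^2(\Sph)$, and $\|\cdot\|_{p_0,2}\lesssim\|\cdot\|_{L^{p_0}}$ because $p_0>2$. This proves \eqref{first}.

The operator $\Lambda^s$ preserves support in $B_S$. By H\"older's inequality it is therefore enough to prove \eqref{second} for critical pairs. The case $\alpha=1$ follows from Theorem \ref{strong} as above, and the case $\alpha=0$ is Proposition \ref{known}.

Let $0<\alpha<1$, and let $(p_1,q_1)$ be critical. Choose $s_0\in(\beta(q_0),\sigma_0)$ and $s_1\in(0,s_0)$ with $\alpha s_0+(1-\alpha)s_1=\alpha\sigma_0$; any $s_0$ close to $\sigma_0$ will do. Consider the analytic family $E\Lambda^{-z}$ in the strip $s_1\le\operatorname{Re}z\le s_0$. Imaginary powers of $\Lambda$ are unitary on $L^2(\Sph)$. Hence, by Theorem \ref{strong}, $E\Lambda^{-z}:L^{p_0}\to L^{q_0}$ is uniformly bounded on the line $\operatorname{Re}z=s_0$. On the other line we write
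\[
\Lambda^{-z}=\frac1{\Gamma(z)}\int_0^\infty\lambda^{z-1}e^{-\lambda}e^{-\lambda|\Omega|}\,d\lambda.
\]
The Poisson semigroup $e^{-\lambda|\Omega|}$ is contractive on $L^{p_1}(\Sph)$. So Proposition \ref{known} bounds the norm of $E\Lambda^{-z}:L^{p_1}\to L^{q_1}$ by $C|\Gamma(z)|^{-1}\lesssim e^{2|\operatorname{Im}z|}$ when $\operatorname{Re}z=s_1$. Stein's interpolation theorem \cite{Stein56} now shows that $E\Lambda^{-\alpha\sigma_0}$ maps $L^p$ to $L^q$, which is \eqref{second}.
\end{proof}

\section{Localized restriction estimate}\label{sec:local}

We now prove Proposition \ref{local}. Normalize $\|g\|_{p,2}=1$. Then $\|g\|_2\lesssim1$, since $p>2$ and $g$ is supported in $1\le|\xi|\le2$. Put $u=Eg$ and $a_\rho=g(\rho\,\cdot)\in\mathcal H_K$. In polar coordinates,
\[
u(t,r\theta)=r^{-\frac{n-1}2}\int_1^2e^{it\rho^2}V_{a_\rho}(r\rho,\theta)\,\rho^{\frac{n-1}2}\,d\rho.
\]
Define $u_0$ by the same formula with $V^0$ in place of $V$. That is,
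\begin{equation}\label{u0}
u_0(t,r\theta)=r^{-\frac{n-1}2}\big(c_nE_1h_\theta(t,r)+\overline{c_n}\,E_1h_{-\theta}(t,-r)\big),
\qquad h_\theta(\rho)=\rho^{\frac{n-1}2}g(\rho\theta).
\end{equation}
Plancherel's theorem in $t$, as in \eqref{planch}, and \eqref{trace} give
\begin{equation}\label{L2u}
\|u\|_{L^2(\R\times A_R)}^2=\pi\int_1^2\int_{R/2}^R\|V_{a_\rho}(r\rho,\cdot)\|_2^2\,dr\,\rho^{n-2}d\rho\lesssim R.
\end{equation}
The same identity for $u-u_0$, combined with \eqref{error}, gives
\begin{equation}\label{L2err}
\|u-u_0\|_{L^2(\R\times A_R)}^2\lesssim K^4R^{-1}.
\end{equation}

$\bullet$ Case 1: $R\le K^2$. By \eqref{holder} and \eqref{L2u},
\[
\|u\|_{L^q(\R\times A_R)}\lesssim R^{\beta/2}=K^\beta(R/K^2)^{\beta/2}.
\]

$\bullet$ Case 2: $R>K^2$. Let $G$ be the subset of $\R\times A_R$ where $|u|>2|u_0|$. On $G$ we have $|u|\le2|u-u_0|$. By \eqref{holder} and \eqref{L2err},
\[
\|u\|_{L^q(G)}\lesssim(K^2R^{-1/2})^\beta=K^\beta(K^2/R)^{\beta/2}.
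\]

On the rest of $\R\times A_R$ we have $|u|\le2|u_0|$, so it remains to estimate $u_0$. Put $\gamma=(n-1)(\frac12-\frac1q)$. Since $(p,q)$ is critical, the exponent in Lemma \ref{parabola} is $\kappa=\frac{n-1}{nq}$. We apply that lemma to \eqref{u0} for each $\theta$, then Minkowski's inequality (recall that $p<q$), and then \eqref{bernstein}:
\begin{align*}
\|u_0\|_{L^q(\R\times A_R)}
&\lesssim R^{\kappa-\gamma}\,\big\|\|h_\theta(\rho)\|_{L^p_\rho}\big\|_{L^q_\theta}\\
&\le R^{\kappa-\gamma}\,\big\|\|h_\theta(\rho)\|_{L^q_\theta}\big\|_{L^p_\rho}
\lesssim R^{\kappa-\gamma}K^\gamma=K^{2\kappa-\gamma}(K^2/R)^{\gamma-\kappa}.
\end{align*}
Finally,
\[
2\kappa-\gamma=\frac{n-1}n\,\beta\le\beta,\qquad
\gamma-\kappa=(n-1)\Big(\frac12-\frac{n+1}{nq}\Big),
\]
and the last quantity is positive precisely because $q>2(n+1)/n$. This proves \eqref{loc} with $\delta=\min\{\beta/2,\gamma-\kappa\}$. \qed

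\section{The estimate without angular loss}\label{sec:end}

This section only documents Proposition \ref{known}. It plays no part in Theorem \ref{strong} or in \eqref{first}. For $n=2,3$ one has $q(n)=2(n+3)/(n+1)$, and the proposition is contained in \cite{Tao03}. In general it follows from the four results below by a standard argument, which we take from \cite[Section 3.3]{Kim}.

All functions are now supported in the unit ball. Call $(1/p,1/q)$, with $q\geq 2$, a \emph{bilinear point} if
\[
\|Eg_1\,Eg_2\|_{L^{q/2}}\lesssim\|g_1\|_p\|g_2\|_p
\]
whenever the supports of $g_1$ and $g_2$ are at distance $\gtrsim1$.

\begin{itemize}
\item[(a)] \cite[Corollary 1.2]{GWX}. If $(p,q)$ is critical and $q\ge2+\frac8{3n+1}$, then $\|Eg\|_{L^q(B)}\le C_\epsilon R^\epsilon\|g\|_p$ for all $\epsilon>0$ and all balls $B\subset\R^{1+n}$ of radius $R\ge1$.
\item[(b)] \cite{Tao99}, in the form given in \cite[Appendix]{Kim}. If these local bounds hold for a pair with $2\le p\le q$, then $E$ maps $L^p$ to $L^{r}(\R^{1+n})$ for every $r>q$.
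\item[(c)] \cite[Theorem 1.1]{Tao03}. The point $(1/2,1/q)$ is bilinear if $q>2(n+3)/(n+1)$.
\item[(d)] \cite[Theorem 2.2]{TVV}, for the paraboloid. If $(p,q)$ is critical, $2(n+1)/n<q<\infty$, and all points near $(1/p,1/q)$ are bilinear, then \eqref{res} holds.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{known}]
By scaling we may assume that $g$ is supported in the unit ball. By interpolation with the trivial $L^1\to L^\infty$ bound we may assume that $q<q_*$. Let
\[
U=\Big\{\Big(\frac1p,\frac1q\Big)\in(0,1)^2:\ q(n)<q<q_*,\ \ \frac{n+2}q<\frac n{p'}\Big\}.
\]
Given a point of $U$, choose a critical pair $(\tilde p,\tilde q)$ with $q(n)<\tilde q<q$ and $\tilde p<p$. Since $q(n)\ge2+\frac6{2n+1}>2+\frac8{3n+1}$, both (a) and (b) apply to this pair. They show that $E$ maps $L^{\tilde p}$, and hence $L^p$, to $L^q$. By Cauchy--Schwarz, the open set $U$ consists of bilinear points.

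By (c) there is a bilinear point $w=(1/2,1/q_2)$ with $q_2<q_*$. It lies strictly on the other side of the critical line from $U$. Let $z=(1/p,1/q)$ be critical with $q(n)<q<q_*$. Then $z+\epsilon(z-w)\in U$ for small $\epsilon>0$. The set of bilinear points is convex by interpolation, so $z$ is an interior point of it, and (d) applies.
\end{proof}

\end{document}
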